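\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,amscd}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\A}{\mathbb{A}}
\newcommand{\G}{\mathbb{G}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\DA}{\mathbf{DA}}
\newcommand{\DM}{\mathbf{DM}}
\newcommand{\Sm}{\mathbf{Sm}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\mot}[1]{\langle #1\rangle}
\newcommand{\isocan}{\xrightarrow{\ \sim\ }}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\kd}{kd}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Hom}{Hom}
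\DeclareMathOperator{\CH}{CH}
\DeclareMathOperator{\Spec}{Spec}

\begin{document}

\title[The motive and the group algebra]{On the motive of a commutative group scheme and its group algebra}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the K\"unneth decomposition, due to Ancona, Huber and Pepin Lehalleur, of the rational motive of a smooth commutative group scheme. It is based on the augmentation ideal and the bar complex of the group algebra.
\end{abstract}

\maketitle
\tableofcontents

\section*{Introduction}

Let $G$ be a smooth commutative group scheme of finite type over a noetherian scheme $S$ of finite dimension. Ancona, Huber and Pepin Lehalleur \cite[Theorem 3.3]{AHPL} showed that the rational motive of $G$ decomposes canonically as
\[
M_S(G)\isocan\Bigl(\bigoplus_{n=0}^{\kd(G/S)}\Sym^nM_1(G/S)\Bigr)\otimes M_S(\pi_0(G/S))\ .\tag{$*$}
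\]
Here $M_1(G/S)$ is the motive of the sheaf $G\otimes\Q$, the sheaf $\pi_0(G/S)$ is the group of components, and $\kd(G/S)$ is an integer read off from the fibres. This note gives a simpler proof of their theorem, in the same generality and with all of its assertions (Theorem \ref{main}).

\medskip

The only earlier proof that we know has three layers. The case of abelian varieties rests on the theorems of Deninger--Murre \cite{DM} and K\"unnemann \cite{Ku}, and so on the Fourier transform. Ancona, Enright-Ward and Huber \cite{AEH} pass from there to all groups over a perfect field by an induction on the torus rank, which involves Kimura finiteness and a comparison of Chern classes. Finally, \cite{AHPL} reduces the general case to the geometric fibres. This last step needs $\mathrm{qfh}$-descent for $G\otimes\Q$, a comparison of $M_1(G)$ with its analogue with transfers, and a resolution of $G\otimes \Q$ that comes from the stable homology of Eilenberg--MacLane objects.

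\medskip

We keep the reduction to geometric fibres and use none of the other ingredients just listed. Our starting point is that $M_S(G)$ is the motive of a sheaf of rings, the group algebra $\Q[G]$. If the fibres of $G$ are connected, then $(*)$ is induced by the ring homomorphism $[g]\mapsto\sum g^n/n!$, and the theorem amounts to saying that high powers of the augmentation ideal have zero motive. Three observations prove this.
\begin{enumerate}
\item The statement passes from a subgroup $G'$ and the quotient $G/G'$ to $G$. It suffices to filter $\Q[G]$ by the powers of the augmentation ideal of $G'$ (Proposition \ref{extension}).
\item If $G$ is $\G_a$, $\G_m$ or a Jacobian, then the high symmetric powers of a suitable affine curve are affine space bundles over $G$. So $\Q[G]$ has the same motive as a free commutative algebra. The bar complex then identifies the generators with $G\otimes\Q$ (Proposition \ref{curve}). Abelian varieties follow as retracts.
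\item The same bar complex is built from representable sheaves and, up to quasi-isomorphism, contains $(G\otimes\Q)[1]$ as a direct summand. Hence $M_1(G/S)$ commutes with base change (Proposition \ref{basechange}).
\end{enumerate}
We assume no earlier result on motives of group schemes. The general facts on motives that we need are stated in Appendix \ref{app}, and the earlier proof relies on them too. Correspondences occur only between smooth varieties over an algebraically closed field.

\medskip

Several of the ideas are old. Symmetric powers of curves were applied to the motive of an abelian variety by Shermenev \cite{She}; see Moonen--Polishchuk \cite{MP} for a treatment that includes the Pontryagin product. Powers of the augmentation ideal, exponentials and logarithms in the Pontryagin ring of cycles appear in the work of Bloch \cite{Blo}, Beauville \cite{Bea} and K\"unnemann \cite{Ku}. The symmetry under transposition in Proposition \ref{abelian} is familiar from \cite{DM,Ku}. Recovering generators from a bar construction is standard in rational homotopy theory, of which Iwanari \cite{Iwa} develops a motivic version. D\'evissage by the structure theory of algebraic groups is also the plan of \cite{AEH}, and the filtration \eqref{grsym} has a counterpart in \cite[Appendix C]{AEH}. What we add is to run the argument on sheaves of algebras, before passing to motives, so that ideals and bar complexes are available.

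\subsection*{Organization of the paper}
Section \ref{sec:algebra} proves two classical lemmas on group algebras. In Section \ref{sec:M1} we define $M_1(G/S)$ and compute its pullbacks. The theorem is formulated in Section \ref{sec:statement} and proved in Section \ref{sec:proof}. Appendix \ref{app} contains the background on motives.

\section*{Conventions}

Base schemes are non-empty, noetherian and of finite dimension. Group schemes are smooth, commutative and of finite type over the base. Sheaves are \'etale sheaves on the category $\Sm/S$ of smooth $S$-schemes of finite type. This site has enough points. All our algebraic constructions commute with stalks, so that a natural map between them may be studied on ordinary groups, rings and vector spaces. Complexes are indexed cohomologically.

We write $\DA(S)=\DA^{\text{\'et}}(S,\Q)$ for the stable category of \'etale motives without transfers, $\one$ for its unit, and $\mot{F}\in\DA(S)$ for the motive of a complex $F$ of sheaves of $\Q$-vector spaces. For a sheaf of sets $X$, for instance a smooth scheme, $\Q[X]$ is the free sheaf of vector spaces on $X$ and $M_S(X)=M(X)=\mot{\Q[X]}$.

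We call $F$ \emph{negligible} if $\mot F=0$, and a morphism $u$ of complexes an \emph{equivalence} if $\mot u$ is invertible. Both notions are stable under direct sums, direct summands, extensions, positive symmetric powers and tensor product with an arbitrary sheaf (see \S\ref{app:formal}).

\section{Group algebras}\label{sec:algebra}

In this section $G$ is any sheaf of abelian groups. Let $V_G=G\otimes\Q$ and let $I_G\subset\Q[G]$ be the augmentation ideal. For $n\geq0$ consider the truncated symmetric algebra
\[
E_n(G)=\Sym V_G\big/\Sym^{>n}V_G=\bigoplus_{i=0}^n\Sym^iV_G
\]
and the homomorphism of algebras, natural in $G$,
\[
\exp_n^G:\Q[G]\longrightarrow E_n(G),\qquad [g]\longmapsto\sum_{i=0}^n\frac{g^i}{i!}\ .
\]
The following lemma is the commutative case of a theorem of Quillen \cite{Qui}.

\begin{lemma}\label{exp}
The rule $g_1\cdots g_i\mapsto([g_1]-1)\cdots([g_i]-1)$ defines an isomorphism $\Sym^iV_G\to I_G^i/I_G^{i+1}$. The map $\exp^G_n$ is surjective with kernel $I_G^{n+1}$.
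\end{lemma}

\begin{proof}
The elements $[g]-1$ span $I_G$ and are additive in $g$ modulo $I_G^2$. So the rule defines a surjection. Since $\exp_n^G([g]-1)$ is $g$ plus terms of higher degree, $\exp_n^G$ sends $I_G^i$ into degrees $\geq i$, and for $i\leq n$ the induced map $I_G^i/I_G^{i+1}\to\Sym^iV_G$ is a left inverse of our surjection. Hence both are isomorphisms, and so is $\Q[G]/I_G^{n+1}\to E_n(G)$.
\end{proof}

Let $R=\Q\oplus I$ be a sheaf of augmented commutative $\Q$-algebras and let $N,N'$ be $R$-modules. The normalized bar complex $B(N,R,N')$ has the term $N\otimes I^{\otimes n}\otimes N'$ in degree $-n$, for $n\ge0$. Its differential is the alternating sum of the multiplications of adjacent factors, and on stalks it computes $\Tor^R_*(N,N')$ \cite[X.2]{Mac}. Put $B(R)=B(\Q,R,\Q)$.

\begin{lemma}\label{bar}
Let $R$ be $\Q[G]$, or $\Sym W$ for a sheaf of vector spaces $W$. Then
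\[
\varepsilon_R:B(R)\longrightarrow\bigoplus_{n\geq0}\Lambda^n(I/I^2)[n],\qquad
x_1\otimes\dots\otimes x_n\longmapsto\bar x_1\wedge\dots\wedge\bar x_n
\]
is a quasi-isomorphism, where the target has zero differential. It is natural for all homomorphisms of augmented algebras.
\end{lemma}

\begin{proof}
Naturality is clear, and $\varepsilon_R$ is a map of complexes because every term of a boundary has a factor in $I^2$. Passing to stalks and then to filtered colimits, we may assume that $G$ is a finitely generated abelian group, or $W$ a vector space of finite dimension. Then $R$ is a smooth $\Q$-algebra, so its local ring at $I$ is regular of dimension $e=\dim I/I^2$. By the Koszul resolution, $H^{-n}B(R)=\Tor_n^R(\Q,\Q)$ has dimension $\binom en$, which is also the dimension of $\Lambda^n(I/I^2)$. Finally $H^{-n}(\varepsilon_R)$ is onto: as $R$ is commutative, $\sum_\sigma\operatorname{sgn}(\sigma)\,x_{\sigma(1)}\otimes\dots\otimes x_{\sigma(n)}$ is a cycle, and its image is $n!\,\bar x_1\wedge\dots\wedge\bar x_n$.
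\end{proof}

Note that $I/I^2$ is $V_G$ in the first case and $W$ in the second.

\section{The $1$-motive $M_1(G)$}\label{sec:M1}

Let $G/S$ be a group scheme. The identity components of its fibres form an open subgroup scheme $G^0$, compatible with base change \cite[VI$_B$, Th\'eor\`eme 3.10]{SGA3}. Let $p_G:G\to\pi_0(G/S)=G/G^0$ be the projection to the quotient sheaf, and let $[m]$ denote multiplication by $m$. The open sets $[m!]^{-1}(G^0)$ increase and cover the noetherian scheme $G$. Hence some $[m]$ with $m>0$ factors through $G^0$. In particular $V_{G^0}=V_G$.

\begin{definition}
\begin{enumerate}
\item The \emph{order} $o(\pi_0(G/S))$ is the least $m>0$ such that $[m]$ factors through $G^0$. As $G^0$ is open, it is the least common multiple of the exponents of the component groups of the geometric fibres.
\item The integer $\kd(G/S)$ is the maximum of $2g_s+r_s$ for $s\in S$, where $g_s$ and $r_s$ are the abelian rank and the torus rank of the geometric fibre at $s$.
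\item We put $M_1(G/S)=M_1(G)=\mot{V_G}$. The map $[g]\mapsto g$ induces a morphism $\alpha_G:M_S(G)\to M_1(G/S)$.
\end{enumerate}
\end{definition}

\begin{proposition}\label{basechange}
For every morphism $f:T\to S$ there are canonical isomorphisms
\[
f^*M_1(G/S)\isocan M_1(G_T/T),\qquad f^*M_S(\pi_0(G/S))\isocan M_T(\pi_0(G_T/T)).
\]
They identify $f^*\alpha_G$ with $\alpha_{G_T}$ and $f^*M(p_G)$ with $M(p_{G_T})$.
\end{proposition}

\begin{proof}
A map of complexes $F\to f_*F'$ induces, naturally, a morphism $f^*\mot F\to\mot{F'}$ (see \S\ref{app:formal}). So the base change maps $G(Y)\to G_T(Y_T)$, for $Y\in\Sm/S$, give the two morphisms and their compatibility with $\alpha_G$ and $p_G$. They also give a commutative square
\[
\begin{CD}
f^*\mot{B(\Q[G])} @>{\varepsilon}>> \bigoplus_n f^*\mot{\Lambda^nV_G}[n]\\
@VVV @VVV\\
\mot{B(\Q[G_T])} @>{\varepsilon}>> \bigoplus_n\mot{\Lambda^nV_{G_T}}[n]
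\end{CD}
\]
whose right arrow is a direct sum over $n$. The horizontal arrows are invertible by Lemma \ref{bar}. The term $I_G^{\otimes n}$ of $B(\Q[G])$ is a direct summand of $\Q[G^n]$, and its pullback is the corresponding summand $I_{G_T}^{\otimes n}$ of $\Q[G_T^n]$. So the left arrow is invertible by Lemma \ref{termwise}(2). Hence so is the right arrow, and the summand $n=1$ gives the first isomorphism.

On stalks $\Q[G]$ is free over $\Q[G^0]$. Therefore $B(\Q[G],\Q[G^0],\Q)$ is a resolution of $\Q[\pi_0(G/S)]$. Its terms are direct summands of the sheaves $\Q[G\times_S(G^0)^n]$, and its pullback is the analogous resolution over $T$. Lemma \ref{termwise}(2) gives the second isomorphism.
\end{proof}

\section{Statement of the main theorem}\label{sec:statement}

We use the morphism defined in \cite[Definition 3.1]{AHPL}.

\begin{definition}\label{defpsi}
Let $\Delta^n:G\to G^n$ be the diagonal. The composite $\alpha_G^{\otimes n}\circ M(\Delta^n)$ factors through the symmetric tensors in $M_1(G)^{\otimes n}$ and gives $\varphi_n:M_S(G)\to\Sym^nM_1(G)$. With $d=\kd(G/S)$, put
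\[
\psi_{G/S}=\bigl((\varphi_0,\dots,\varphi_d)\otimes M(p_G)\bigr)\circ M(\Delta^2)\ .
\]
\end{definition}

\begin{remark}\label{normalization}
The symmetric tensors form a Hopf algebra under the shuffle product and deconcatenation, called the symmetric coalgebra in \cite{AEH,AHPL}. The map $v_1\cdots v_n\mapsto\sum_\sigma v_{\sigma(1)}\otimes\dots\otimes v_{\sigma(n)}$ identifies it with the usual Hopf algebra $\Sym V_G$, in which $V_G$ is primitive. We always make this identification. It matches $g^n/n!$ with $g^{\otimes n}$, and $\varphi_n$ is induced by $[g]\mapsto g^{\otimes n}$. Thus $\psi_{G/S}=\mot{\Psi_d}$, where for $n\ge0$
\[
\Psi_n:\Q[G]\longrightarrow E_n(G)\otimes\Q[\pi_0(G/S)],\qquad[g]\longmapsto\exp_n^G([g])\otimes[p_G(g)]\ .
\]
\end{remark}

\begin{theorem}[Ancona--Huber--Pepin Lehalleur]\label{main}
Let $G$ be a smooth commutative group scheme of finite type over a noetherian scheme $S$ of finite dimension, and let $d=\kd(G/S)$.
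\begin{enumerate}
\item The motive $M_1(G/S)$ is odd of Kimura dimension $d$, that is, $\Sym^nM_1(G/S)$ is zero for $n>d$ and non-zero for $n=d$.
\item The morphism
\[
\psi_{G/S}:M_S(G)\longrightarrow\Bigl(\bigoplus_{n=0}^{d}\Sym^nM_1(G/S)\Bigr)\otimes M_S(\pi_0(G/S))
\]
is an isomorphism of Hopf algebras in $\DA(S)$, natural in $G$ and compatible with base change.
\item Both $M_1(G/S)$ and $M_S(\pi_0(G/S))$ are geometric.
\item Let $\mathfrak h_n(G/S)$ be the summand of $M_S(G)$ that corresponds to $\Sym^nM_1(G/S)\otimes M_S(\pi_0(G/S))$. For each integer $m\equiv1$ modulo $o(\pi_0(G/S))$, the endomorphism $M_S([m])$ acts on $\mathfrak h_n(G/S)$ by $m^n$. This property characterizes the decomposition.
\end{enumerate}
\end{theorem}

\section{Proof of the main theorem}\label{sec:proof}

\subsection{Extensions}

\begin{definition}
A sheaf of abelian groups $G$ \emph{satisfies $(P_d)$} if $\exp_n^G$ is an equivalence for every $n\geq d$.
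\end{definition}

By Lemma \ref{exp}, this means that $I_G^n$ is negligible for every $n>d$. It implies that $\Sym^nV_G=I_G^n/I_G^{n+1}$ is negligible for $n>d$.

\begin{proposition}\label{extension}
Let $0\to G'\to G\to G''\to0$ be an exact sequence of sheaves of abelian groups. If $G'$ satisfies $(P_a)$ and $G''$ satisfies $(P_b)$, then $G$ satisfies $(P_{a+b})$, and
\[
\mot{\Sym^{a+b}V_G}\cong\mot{\Sym^aV_{G'}}\otimes\mot{\Sym^bV_{G''}}\ .
\]
\end{proposition}

\begin{proof}
Fix $n\geq a+b$ and filter $\Q[G]$ by the ideals $F^i=I_{G'}^i\,\Q[G]$. On stalks $\Q[G]$ is free over $\Q[G']$. Hence $F^i=I_{G'}^i\otimes_{\Q[G']}\Q[G]$, and by Lemma \ref{exp}
\begin{equation}\label{grgroup}
F^i/F^{i+1}=(I_{G'}^i/I_{G'}^{i+1})\otimes_{\Q[G']}\Q[G]=\Sym^iV_{G'}\otimes\Q[G'']\ .
\end{equation}
For the same reason $B(I_{G'}^{n+1},\Q[G'],\Q[G])$ is a resolution of $F^{n+1}$. Each of its terms has the negligible sheaf $I_{G'}^{n+1}$ as a tensor factor. So $F^{n+1}$ is negligible by Lemma \ref{termwise}(1).

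Let $\mathfrak a\subset E_n(G)$ be the ideal generated by $V_{G'}$. Then $\mathfrak a^{n+1}=0$. The sequence $0\to V_{G'}\to V_G\to V_{G''}\to0$ is split exact on stalks, so multiplication gives
\begin{equation}\label{grsym}
\mathfrak a^i/\mathfrak a^{i+1}=\Sym^iV_{G'}\otimes E_{n-i}(G'')\qquad(0\leq i\leq n).
\end{equation}

For $h\in G'$ we have $\exp_n^G([h]-1)\equiv h$ modulo $\mathfrak a^2$. Hence $\exp_n^G(F^i)\subset\mathfrak a^i$, and for $h_1,\dots,h_i\in G'$ and $g\in G$
\[
\exp^G_n\bigl(([h_1]-1)\cdots([h_i]-1)[g]\bigr)\equiv h_1\cdots h_i\,\exp^G_n([g])\pmod{\mathfrak a^{i+1}}.
\]
In other words, the induced map from \eqref{grgroup} to \eqref{grsym} is $\id\otimes\exp^{G''}_{n-i}$. For $i\leq a$ it is an equivalence because $n-i\geq b$. For $i>a$ it is an equivalence because both sides are negligible. So $\Q[G]/F^{n+1}\to E_n(G)$ is an equivalence, and therefore $\exp_n^G$ is one.

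By \eqref{grsym}, the sheaf $\Sym^{a+b}V_G$ has a finite filtration with quotients $\Sym^iV_{G'}\otimes\Sym^{a+b-i}V_{G''}$. These are negligible for $i\neq a$, which gives the last assertion.
\end{proof}

\subsection{The case over an algebraically closed field}

In this subsection $S=\Spec k$ with $k$ algebraically closed. Curves are smooth, connected and quasi-projective, and $X^{(n)}$ is the $n$-th symmetric power of a curve $X$.

\begin{proposition}\label{curve}
Let $j:X\to G$ be a morphism from a curve to a group scheme, with $j(x_0)=0$ for some $x_0\in X(k)$. Let $j_n:X^{(n)}\to G$ be the map $\sum x_i\mapsto\sum j(x_i)$. Suppose that $M(j_n)$ is invertible for all $n\geq d$. Then $G$ satisfies $(P_d)$, and $M_1(G)$ is isomorphic to the reduced motive of $X$.
\end{proposition}

\begin{proof}
Write $\Q[X]=\Q\cdot[x_0]\oplus W$, where $W$ is the kernel of $\Q[X]\to\Q$. The map $W\to I_G$ given by $j$ extends to a homomorphism of augmented algebras
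\[
u:\Sym W\longrightarrow\Q[G]\ .
\]
Let $u_n$ be its restriction to $\bigoplus_{i\leq n}\Sym^iW$. Multiplying the $i$-th summand by $[x_0]^{n-i}$ identifies this sum with $\Sym^n\Q[X]$. As $[j(x_0)]=1$, the map $u_n$ becomes the composite
\[
\Sym^n\Q[X]\longrightarrow\Q[X^{(n)}]\xrightarrow{\ j_n\ }\Q[G]\ .
\]
By Lemma \ref{sympower} and the hypothesis, $u_n$ is an equivalence for $n\geq d$. Comparing $u_{n-1}$ with $u_n$ shows that $\Sym^nW$ is negligible for $n>d$. So $u$ is an equivalence.

The map that $u$ induces on augmentation ideals is a direct summand of $u$, so it is an equivalence, as are its tensor powers. By Lemma \ref{termwise}(1), $B(\Sym W)\to B(\Q[G])$ is an equivalence. Let $\bar u:W\to I_G/I_G^2=V_G$ be induced by $u$. Lemma \ref{bar} shows that $\bigoplus_n\Lambda^n(\bar u)[n]$ is an equivalence. Taking $n=1$, we find that $\bar u$ is an equivalence, which is the second assertion.

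Finally, the algebra homomorphism $\exp_n^G\circ\, u$ sends $w\in W$ to $\bar u(w)$ plus terms of higher degree. Hence
\[
\exp_n^G\circ\,u_n:\bigoplus_{i\leq n}\Sym^iW\longrightarrow\bigoplus_{i\leq n}\Sym^iV_G
\]
is a triangular matrix with diagonal entries $\Sym^i\bar u$, and so is an equivalence. For $n\geq d$ it follows that $\exp_n^G$ is an equivalence.
\end{proof}

\begin{corollary}\label{blocks}
The group $\G_a$ satisfies $(P_0)$. The group $\G_m$ satisfies $(P_1)$, and $M_1(\G_m)$ is $\otimes$-invertible. The Jacobian $J$ of a projective curve $C$ of genus $h\geq1$ satisfies $(P_{2h})$.
\end{corollary}

\begin{proof}
We apply Proposition \ref{curve}. For $\G_a$ and $\G_m$ let $j$ be the identity. The elementary symmetric functions give $\G_a^{(n)}=\A^n$ for $n\geq0$, so that $M(j_n)$ is the identity of $\one$. For $n\geq1$ they give $\G_m^{(n)}=\A^{n-1}\times\G_m$, and $j_n$ is the second projection. The reduced motive of $\G_m$ is $\otimes$-invertible by the construction of $\DA(k)$.

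For $J$, choose distinct points $x_0,\infty\in C(k)$, and let $X=C\smallsetminus\{\infty\}$ and $j(x)=\mathcal O(x-x_0)$. Let $n\geq2h$. Line bundles of degree $n$ or $n-1$ on $C$ have no $H^1$. Hence the direct image $\mathcal E$ on $J$ of a Poincar\'e bundle of degree $n$ is locally free of rank $n-h+1$, the scheme $C^{(n)}$ is the bundle of lines in $\mathcal E$ \cite{Sch}, and evaluation at $\infty$ maps $\mathcal E$ onto a line bundle. The open subscheme $X^{(n)}$ consists of the lines on which this evaluation is non-zero. So $j_n$ is a Zariski locally trivial $\A^{n-h}$-bundle, and $M(j_n)$ is invertible.
\end{proof}

\begin{proposition}\label{abelian}
An abelian variety $A$ of dimension $g$ satisfies $(P_{2g})$, and $\Sym^{2g}M_1(A)\neq0$.
\end{proposition}

\begin{proof}
We may assume $g\geq1$. There is a surjective homomorphism $p:J\to A$ from a Jacobian \cite[Theorem 10.1]{Mil}. By Poincar\'e reducibility \cite[\S19]{Mum} there are a homomorphism $i:A\to J$ and an integer $m\geq2$ with $pi=[m]$. By Corollary \ref{blocks}, $J$ satisfies $(P_d)$ for $d=2\dim J$.

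Let $\gamma=M(p)M(i)=M([m])$. By Theorem \ref{correspondences}, transposition of correspondences is an anti-involution of the $\Q$-algebra $\End M(A)$. Since $[m]$ is finite of degree $m^{2g}$, we have
\begin{equation}\label{transpose}
\gamma\circ{}^t\gamma=m^{2g}\ .
\end{equation}
In particular $M(p)$ has a right inverse. The polynomial $\prod_{n=0}^d(t-m^n)$ kills the action of $[m]$ on $M(J)\cong\bigoplus_{n\leq d}\Sym^nM_1(J)$. As $p$ commutes with $[m]$, it also kills $\gamma$. So $\gamma$ is invertible.

For $n\geq d$ consider the commutative diagram given by $\exp_n$:
\[
\begin{CD}
M(A) @>{i}>> M(J) @>{p}>> M(A)\\
@VVV @VV{\wr}V @VVV\\
\mot{E_n(A)} @>{i}>> \mot{E_n(J)} @>{p}>> \mot{E_n(A)}
\end{CD}
\]
Both horizontal composites are invertible. So $\mot{\exp_n^A}$ has a left inverse by the left square and a right inverse by the right square. Thus $A$ satisfies $(P_d)$.

It remains to lower $d$ to $2g$. Let $\Sigma$ be the set of $n\geq0$ with $\Sym^nM_1(A)\neq0$. By $(P_d)$, the roots of the minimal polynomial of $\gamma$ are the $m^n$ with $n\in\Sigma$. The transpose ${}^t\gamma$ has the same minimal polynomial, and it equals $m^{2g}\gamma^{-1}$ by \eqref{transpose}. So $\Sigma$ is stable under $n\mapsto2g-n$. Its least element is $0$, hence its greatest element is $2g$. In particular $E_d(A)\to E_n(A)$ is an equivalence for $2g\leq n\leq d$, and $(P_{2g})$ follows.
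\end{proof}

\begin{proposition}\label{field}
Let $G/k$ be a group scheme and $d=\kd(G/k)$. Then $M_1(G)$ is odd of Kimura dimension $d$, and $\Psi_n$ is an equivalence for all $n\geq d$.
\end{proposition}

\begin{proof}
By Chevalley's theorem \cite{Con}, $G^0$ is an extension of an abelian variety $A$ by a smooth connected affine group. The latter is an iterated extension of copies of $\G_a$ and $\G_m$ \cite[\S15]{Bor}. If $g=\dim A$ and $\G_m$ occurs $r$ times, then $d=2g+r$. All the quotient maps are smooth and surjective, so these extensions are exact sequences of \'etale sheaves. By Proposition \ref{extension}, Corollary \ref{blocks} and Proposition \ref{abelian}, $G^0$ satisfies $(P_d)$ and
\[
\Sym^dM_1(G^0)\cong M_1(\G_m)^{\otimes r}\otimes\Sym^{2g}M_1(A)\neq0\ .
\]
Since $V_G=V_{G^0}$, the first assertion follows.

Choose a $k$-point $t_c$ in each component $c$ of $G$. Then $\Psi_n$ is the direct sum of the maps
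\[
[t_c]\cdot\Q[G^0]\longrightarrow E_n(G)\otimes[c],\qquad[t_c]\,x\longmapsto\exp_n^G([t_c])\,\exp_n^{G^0}(x)\otimes[c]\ .
\]
For $n\geq d$ these are equivalences, because $\exp_n^G([t_c])$ is a unit of the algebra $E_n(G)=E_n(G^0)$.
\end{proof}

\subsection{The general case}

\begin{proof}[Proof of Theorem \ref{main}]
(1) Pullback is monoidal. So, by Proposition \ref{basechange}, the pullback of $\Sym^nM_1(G/S)$ to a geometric point $\bar s$ is $\Sym^nM_1(G_{\bar s})$. By Proposition \ref{field}, this vanishes for all $\bar s$ if $n>d$, and is non-zero for some $\bar s$ if $n=d$. Lemma \ref{fibres} gives the claim.

(2) By (1), the projection $\Sym V_G\to E_n(G)$ is an equivalence for all $n\geq d$. It identifies the target of $\psi_{G/S}$ with the motive of the sheaf of Hopf algebras $\Sym V_G\otimes\Q[\pi_0(G/S)]$, and then $\psi_{G/S}=\mot{\Psi_n}$ for every $n\geq d$. Each $\Psi_n$ is natural in $G$, hence so is $\psi_{G/S}$.

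The morphism $\mot{\Psi_n}$ is built from $\alpha_G$, $M(p_G)$ and diagonals as in Definition \ref{defpsi}, so it commutes with base change by Proposition \ref{basechange}. For $n\geq d$ its pullback to each geometric point is invertible by Proposition \ref{field}. Lemma \ref{fibres}, applied to its cone, shows that $\psi_{G/S}$ is an isomorphism.

Each $\Psi_n$ is a homomorphism of augmented algebras and commutes with the antipode, which is induced by $[-1]$. The comultiplication of $\Sym V_G$ induces a map $E_{2d}(G)\to E_d(G)\otimes E_d(G)$. By the binomial formula it sends $\exp^G_{2d}([g])$ to $\exp^G_d([g])\otimes\exp^G_d([g])$. The elements $[g]$ and $[p_G(g)]$ are group-like, and $\mot{\Psi_{2d}}=\mot{\Psi_d}$. Hence $\psi_{G/S}$ respects the comultiplication too.

(3) The unit $\one$ is a direct summand of $M_S(\pi_0(G/S))$, by the zero section, and it equals $\Sym^0M_1(G/S)$. By (1) and (2), both motives are therefore direct summands of the geometric motive $M_S(G)$.

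(4) Such an integer $m$ acts as the identity on $\pi_0(G/S)$ and as $m^n$ on $\Sym^nV_G$. The first claim follows from the naturality of $\psi_{G/S}$. If $m>1$, the numbers $m^n$ are distinct. The projector onto $\mathfrak h_n(G/S)$ is then forced to be
\[
\prod_{0\leq i\leq d,\ i\neq n}\frac{M_S([m])-m^i}{m^n-m^i}\ .\qedhere
\]
\end{proof}

\appendix

\section{Background on relative motives}\label{app}

Everything in this appendix is standard, and none of it concerns group schemes.

\subsection{Sheaves and motives}\label{app:formal}

The following properties are part of the construction of $\DA(S)$; see \cite[Chapitre 4]{Ayo07}, \cite[Section 3]{Ayo14} and \cite[Section 5]{CD}.

The tensor product of sheaves of $\Q$-vector spaces is exact. The functor $F\mapsto\mot F$ from their derived category to $\DA(S)$ is triangulated, symmetric monoidal and commutes with direct sums. It therefore commutes with $\Sym^n$, which is the image of an idempotent on the $n$-th tensor power. The reduced motive of $\G_m$ is $\otimes$-invertible. By homotopy invariance and Mayer--Vietoris, a Zariski locally trivial bundle of affine spaces induces an isomorphism of motives. A motive is \emph{geometric} if it lies in the thick subcategory generated by the Tate twists of the $M_S(X)$ for $X\in\Sm/S$.

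Let $f:T\to S$ be a morphism. On sheaves, the functor $f_*$ given by $(f_*F')(Y)=F'(Y_T)$ has a monoidal left adjoint $f^*$, with $f^*\Q[X]=\Q[X_T]$ for $X\in\Sm/S$. Its left derived functor induces $f^*:\DA(S)\to\DA(T)$, which is triangulated, symmetric monoidal and commutes with direct sums. There is thus a natural morphism
\[
\beta_F:f^*\mot F\longrightarrow\mot{f^*F}\ ,
\]
and it is invertible for $F=\Q[X]$ with $X\in\Sm/S$. Through $\beta_F$, a map $F\to f_*F'$ induces $f^*\mot F\to\mot{F'}$.

\begin{lemma}\label{termwise}
\begin{enumerate}
\item A map of bounded above complexes that is an equivalence in each degree is an equivalence.
\item If $F$ is bounded above and its terms are direct summands of sheaves $\Q[X]$ with $X\in\Sm/S$, then $\beta_F$ is invertible.
\end{enumerate}
\end{lemma}

\begin{proof}
Both claims hold for complexes with a single term. The functors involved commute with direct sums and turn termwise split exact sequences into triangles. So the claims hold for the bounded stupid truncations $F_n=\sigma_{\geq-n}F$. The termwise split telescope sequence $0\to\bigoplus F_n\to\bigoplus F_n\to F\to0$ gives the general case.
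\end{proof}

\subsection{Correspondences}

Let $k$ be an algebraically closed field.

\begin{theorem}\label{correspondences}
\begin{enumerate}
\item The category $\DA(k)$ is equivalent to Voevodsky's category $\DM(k,\Q)$, compatibly with the motives of smooth varieties. In particular $X\mapsto M(X)$ extends to an additive functor on finite correspondences.
\item If $Y$ is smooth, projective and connected of dimension $g$, then $\End M(Y)$ is the algebra of correspondences $\CH^g(Y\times Y)_\Q$, an endomorphism of $Y$ corresponding to its graph. In particular $\one\neq0$.
\end{enumerate}
\end{theorem}

Part (1) is \cite[Theorems 16.1.4 and 16.2.18]{CD}. Part (2) is Voevodsky's embedding of Chow motives \cite{Voe00,Voe10}; see \cite[\S6.7]{BV} for arbitrary characteristic.

\begin{lemma}\label{sympower}
For a smooth connected quasi-projective curve $X$ over $k$, the map $\Sym^n\Q[X]\to\Q[X^{(n)}]$ is an equivalence.
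\end{lemma}

\begin{proof}
The variety $X^{(n)}$ is smooth \cite[Proposition 3.2]{Mil}, and $q:X^n\to X^{(n)}$ is finite and surjective. So the transposed graph ${}^tq$ is a finite correspondence. We have $q\circ{}^tq=n!$ and ${}^tq\circ q=\sum_{\sigma\in\mathfrak S_n}\sigma$. Indeed, these identities can be checked over a dense open subset of $X^{(n)}$, where $q$ is an \'etale Galois cover with group $\mathfrak S_n$. By Theorem \ref{correspondences}(1), $M(q)$ maps the image of the symmetrizer on $M(X^n)$ isomorphically onto $M(X^{(n)})$.
\end{proof}

\subsection{Geometric points}

We use four facts. In the last three, $k$ is any field and $\bar k$ is an algebraic closure.
\begin{enumerate}
\item[(a)] A motive over $S$ is zero if its pullbacks to all points $s\in S$ are zero \cite[Proposition 3.24]{Ayo14}.
\item[(b)] The category $\DA(k)$ is compactly generated \cite[Proposition 3.19]{Ayo14}.
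\item[(c)] For $K,N\in\DA(k)$ with $K$ compact, $\Hom(K_{\bar k},N_{\bar k})$ is the colimit of the groups $\Hom(K_{k'},N_{k'})$ over the finite subextensions $k'/k$ \cite[Proposition 3.20]{Ayo14}.
\item[(d)] Pullback along a finite purely inseparable extension of $k$ is an equivalence of categories \cite[Proposition 2.1.9, Theorems 14.3.3 and 16.2.18]{CD}.
\end{enumerate}
They combine as in \cite[Appendix A]{AHPL}, and we include the argument.

\begin{lemma}\label{fibres}
A motive $N\in\DA(S)$ vanishes if its pullback to an algebraic closure of each residue field of $S$ vanishes.
\end{lemma}

\begin{proof}
By (a) we may take $S=\Spec k$. By (b) it suffices to show that every morphism $c:K\to N$ with $K$ compact is zero. By (c), $c$ vanishes over a finite normal extension $k'$. This is a Galois extension of a purely inseparable extension of $k$, so by (d) we may assume that $k'/k$ is Galois. Applying the left adjoint of pullback to $c_{k'}=0$ gives $c\otimes\id_{M(\Spec k')}=0$. The unit $\one$ is a direct summand of $M(\Spec k')$, namely its Galois coinvariants. Hence $c=0$.
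\end{proof}

\begin{thebibliography}{AHPL16}

\bibitem[AEH15]{AEH}
G.~Ancona, S.~Enright-Ward and A.~Huber, \emph{On the motive of a commutative algebraic group}, Doc. Math. \textbf{20} (2015), 807--858.

\bibitem[AHPL16]{AHPL}
G.~Ancona, A.~Huber and S.~Pepin Lehalleur, \emph{On the relative motive of a commutative group scheme}, Algebr. Geom. \textbf{3} (2016), 150--178; arXiv:1409.3401.

\bibitem[Ayo07]{Ayo07}
J.~Ayoub, \emph{Les six op\'erations de Grothendieck et le formalisme des cycles \'evanescents dans le monde motivique II}, Ast\'erisque \textbf{315} (2007).

\bibitem[Ayo14]{Ayo14}
J.~Ayoub, \emph{La r\'ealisation \'etale et les op\'erations de Grothendieck}, Ann. Sci. \'Ec. Norm. Sup\'er. (4) \textbf{47} (2014), 1--145.

\bibitem[Bea86]{Bea}
A.~Beauville, \emph{Sur l'anneau de Chow d'une vari\'et\'e ab\'elienne}, Math. Ann. \textbf{273} (1986), 647--651.

\bibitem[BV08]{BV}
A.~Beilinson and V.~Vologodsky, \emph{A DG guide to Voevodsky's motives}, Geom. Funct. Anal. \textbf{17} (2008), 1709--1787.

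\bibitem[Blo76]{Blo}
S.~Bloch, \emph{Some elementary theorems about algebraic cycles on Abelian varieties}, Invent. Math. \textbf{37} (1976), 215--228.

\bibitem[Bor91]{Bor}
A.~Borel, \emph{Linear algebraic groups}, second edition, Springer, 1991.

\bibitem[CD19]{CD}
D.-C.~Cisinski and F.~D\'eglise, \emph{Triangulated categories of mixed motives}, Springer Monographs in Mathematics, 2019.

\bibitem[Con02]{Con}
B.~Conrad, \emph{A modern proof of Chevalley's theorem on algebraic groups}, J. Ramanujan Math. Soc. \textbf{17} (2002), 1--18.

\bibitem[DM91]{DM}
C.~Deninger and J.~Murre, \emph{Motivic decomposition of abelian schemes and the Fourier transform}, J. Reine Angew. Math. \textbf{422} (1991), 201--219.

\bibitem[Iwa17]{Iwa}
I.~Iwanari, \emph{Motivic rational homotopy type}, arXiv:1707.04070.

\bibitem[K\"un94]{Ku}
K.~K\"unnemann, \emph{On the Chow motive of an abelian scheme}, in: Motives, Proc. Sympos. Pure Math. \textbf{55}, Part 1, Amer. Math. Soc., 1994, 189--205.

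\bibitem[Mac63]{Mac}
S.~Mac Lane, \emph{Homology}, Springer, 1963.

\bibitem[Mil86]{Mil}
J.~S.~Milne, \emph{Jacobian varieties}, in: Arithmetic geometry, Springer, 1986, 167--212.

\bibitem[MP08]{MP}
B.~Moonen and A.~Polishchuk, \emph{Algebraic cycles on the relative symmetric powers and on the relative Jacobian of a family of curves. II}, arXiv:0805.3621.

\bibitem[Mum70]{Mum}
D.~Mumford, \emph{Abelian varieties}, Oxford University Press, 1970.

\bibitem[Qui68]{Qui}
D.~Quillen, \emph{On the associated graded ring of a group ring}, J. Algebra \textbf{10} (1968), 411--418.

\bibitem[Sch63]{Sch}
R.~L.~E.~Schwarzenberger, \emph{Jacobians and symmetric products}, Illinois J. Math. \textbf{7} (1963), 257--268.

\bibitem[SGA3]{SGA3}
M.~Demazure and A.~Grothendieck, \emph{Sch\'emas en groupes I}, Lecture Notes in Math. \textbf{151}, Springer, 1970.

\bibitem[She74]{She}
A.~M.~Shermenev, \emph{The motive of an abelian variety}, Funct. Anal. Appl. \textbf{8} (1974), 47--53.

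\bibitem[Voe00]{Voe00}
V.~Voevodsky, \emph{Triangulated categories of motives over a field}, in: Cycles, transfers, and motivic homology theories, Ann. of Math. Stud. \textbf{143}, Princeton University Press, 2000, 188--238.

\bibitem[Voe10]{Voe10}
V.~Voevodsky, \emph{Cancellation theorem}, Doc. Math., Extra Volume Suslin (2010), 671--685.

\end{thebibliography}

\end{document}
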